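\documentclass[reqno,11pt,oneside]{amsart}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\LD}{L^1_{\mathcal D}}
\newcommand{\FK}{u_{\mathrm{FK}}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[Weak solutions to space-time coupled evolution equations]{Uniqueness and classification of weak solutions to space-time coupled evolution equations}
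\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herman, Johnston and Toniazzi showed that a Feynman-Kac formula is a weak solution of a subordinated heat equation with data in the past, for self-adjoint semigroups with densities on bounded domains. They left uniqueness open. We prove existence and uniqueness of bounded weak solutions for every right-continuous Markov process and every infinite L\'evy measure, and we find all unbounded solutions. For L\'evy processes killed outside any open set, and for diffusions on any weighted manifold, bounded solutions are unique even in the sense of distributions, with no lateral boundary condition. For L\'evy generators on $\R^d$, uniqueness needs neither a sign nor a growth condition.
\end{abstract}

\maketitle

\section{Introduction}
This article concerns the coupled evolution equation (CEE)
\begin{equation}\label{CEE}
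\left\{
\begin{aligned}
H^\nu u(t,x)&=-f(t,x), &&\text{in }(0,T)\times\Omega,\\
u(t,x)&=\phi(t,x), &&\text{in }(-\infty,0)\times\Omega,
\end{aligned}
\right.
\end{equation}
for the subordinated heat operator
\begin{equation}\label{Hnu}
H^\nu u(t,x)=\int_0^\infty\left(e^{r\LL}u(t-r,x)-u(t,x)\right)\nu(dr).
\end{equation}
Here $\nu$ is an infinite L\'evy measure, and $e^{r\LL}$ is the semigroup of a Markov process $B$ on $\Omega$ with life time $\tau_\Omega$. Let $S$ be an independent driftless subordinator with L\'evy measure $\nu$, and let $\tau_0(t)$ be its first passage time above $t$. Herman, Johnston and Toniazzi \cite{HJT} solved \eqref{CEE} by the Feynman-Kac formula
\begin{equation}\label{SR}
\FK(t,x)=\E\left[\phi\left(t-S_{\tau_0(t)},B^x_{S_{\tau_0(t)}}\right)\right]+\E\left[\int_0^{\tau_0(t)}f\left(t-S_r,B^x_{S_r}\right)dr\right],
\end{equation}
in which $f$ and $\phi$ vanish at the cemetery. Our main result is that, for bounded data, \eqref{SR} is the \emph{only} bounded weak solution, whatever $B$ and $\nu$ are.

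To see the difficulty, recall that the test functions of \cite{HJT} vanish near $t=0$, so that they miss a source placed at time zero. Such sources do produce solutions. If $S$ is $\alpha$-stable, then $t^{\alpha-1}e^{t\LL}1$ solves \eqref{CEE} with zero data. If the test functions also vanish near $\partial\Omega$, sources on the lateral boundary produce further solutions. We show that all these solutions are unbounded. The reason is that $S$ crosses every fixed level by a jump, so the process $r\mapsto(t-S_r,B^x_{S_r})$ always leaves $(0,T)\times\Omega$ by a jump.

Problem \eqref{CEE} governs scaling limits of overshoot continuous time random walks \cite{JKMS}. By \cite[Theorem 4.11]{HJT}, formula \eqref{SR} is a weak solution provided that the data are bounded, $\nu$ has a continuous density, $\Omega\subset\R^d$ is bounded, and $e^{r\LL}$ is a self-adjoint Feller semigroup with densities. Uniqueness is left open there. Later, Bio\v ci\'c and Toaldo \cite{BT} studied the wellposedness of the overshoot equation as a harmonic problem for Feller processes, with no forcing term and with a datum at $t=0$ only. The undershoot counterpart is treated in \cite{ASTT}. For $(\partial_t-\Delta)^\alpha$ on $\R^d$, Ferreira and de Pablo \cite{FdP} obtained existence and uniqueness of H\"older solutions of a semilinear problem, for regular data decaying in the past. For $(\partial_t+A)^\alpha$ on a Banach space, Willems \cite{Wil} derived a representation formula for $L^p$-solutions when the semigroup is exponentially stable. These works use stronger notions of solution than that of \cite{HJT}.

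Our contribution is as follows. Let $U$ be the renewal measure of $S$. Let $k$ be its density if it has one, as it does in \cite{HJT}, and let $k=0$ otherwise.

In Theorem \ref{thm:weak} we prove existence and uniqueness of bounded weak solutions, with none of the above restrictions on $\nu$, $\Omega$ and $B$. We also allow unbounded data and solutions. Then the weak solutions have the form
\[
u=\FK+k(t)h(t,x),\qquad\text{where }\partial_th=\LL h,
\]
and $u=\FK$ if and only if $\int_0^\epsilon u(t)\,dt=o(\E[\tau_0(\epsilon)])$ weakly as $\epsilon\downarrow0$.

We then test the equation against smooth compactly supported functions only. Here $B$ is any L\'evy process killed outside any open set, or the minimal diffusion on any weighted manifold. For non-negative data, Theorem \ref{thm:positive} gives a necessary and sufficient condition for a non-negative solution to exist, and shows that \eqref{SR} is the smallest one. If $U$ has a density, it also gives an explicit bijection between the non-negative solutions and those of the heat equation. Theorem \ref{thm:bounded} shows that bounded solutions are still unique, although no boundary condition is imposed. For $(\partial_t-\Delta)^\alpha$ on a bounded Lipschitz domain it gives the exact blow-up rate at which uniqueness is lost. Finally, Theorem \ref{thm:growth} shows that for L\'evy generators on $\R^d$ locally bounded solutions are unique, as soon as the weak formulation makes sense. The last two theorems are false for the heat equation.

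The proofs start from the factorisation $-H^\nu=(\partial_t-\LL)K$, where $K$ integrates the space-time semigroup against the tail of $\nu$. This is the Riemann-Liouville form of the operator, see \cite{Koc} for $\LL=0$ and \cite{Wil} for fractional powers. We invert $K$ by Kesten's theorem that driftless subordinators do not creep. Theorem \ref{thm:positive} is a parabolic relative of the correspondence between harmonic functions found by Song and Vondra\v cek \cite{SV} for special subordinators. Proving uniqueness by writing the constant $1$ as a potential is in the spirit of stochastic completeness at infinity \cite{KL}.

Section \ref{sec:pre} contains the assumptions and the factorisation. Section \ref{sec:weak} treats weak solutions, Section \ref{sec:dist} distributional solutions, and Section \ref{sec:growth} solutions of unrestricted growth.

\section{Notation and factorisation of the subordinated heat operator}\label{sec:pre}
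Throughout, $0<T<\infty$, $\Omega$ is a locally compact separable metric space, $m\ne0$ is a Radon measure on $\Omega$, and $Q=(0,T)\times\Omega$. All functions are Borel, and a.e.\ refers to $m$, Lebesgue measure or their products. We write $z(t)=z(t,\cdot)$ and
\[
(v,q)=\int_\Omega vq\,dm,\qquad \langle z,\varphi\rangle=\int_{-\infty}^T(z(t),\varphi(t))\,dt.
\]
A function given only on $Q$ is extended by $0$ to $t\le0$.

\subsection{The spatial operator and the test functions}
Let $B^x$, $x\in\Omega$, be a right-continuous Markov process with Borel transition function, started at $x$, with life time $\tau_\Omega(x)>0$. Set $e^{r\LL}v(x)=\E[v(B^x_r);r<\tau_\Omega(x)]$. The following is a standing assumption.
\begin{description}
\item[(H1)] There is a strongly continuous semigroup $e^{r\LL^*}$ on $L^1(m)$, with generator $\LL^*$, such that $(e^{r\LL}v,q)=(v,e^{r\LL^*}q)$ for all bounded $v$ and all $q\in L^1(m)$.
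\end{description}
Then $e^{r\LL^*}$ is a positive contraction and $e^{r\LL}$ respects equality a.e. The duality extends to every $v$ with $(|v|,e^{r\LL^*}|q|)<\infty$.

\begin{remark}\label{rmk:H1}
Assumption (H1) restricts the choice of $m$, but not the process. Given any initial law $\eta$, define $m$ by $\int v\,dm=\int_0^\infty e^{-r}\int e^{r\LL}v\,d\eta\,dr$. Then $\int e^{r\LL}v\,dm\le e^r\int v\,dm$ for $v\ge0$. By Jensen's inequality and right-continuity, $e^{r\LL}$ is a strongly continuous semigroup on $L^2(m)$, and hence so is its adjoint. The adjoint contracts the $L^1(m)$ norm and $m$ is finite, so (H1) follows.
\end{remark}

\begin{definition}
A \emph{test space} is a linear subspace $\DD\subset\Dom(\LL^*)$ with the following separation property: if $vq\in L^1(m)$ and $(v,q)=0$ for all $q\in\DD$, then $v=0$ a.e. It is \emph{invariant} if $e^{r\LL^*}\DD\subset\DD$ for all $r>0$. A \emph{test function} is a product $\varphi(t,x)=p(t)q(x)$ with $p\in C^1_c(0,T)$ and $q\in\DD$.
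\end{definition}

\begin{remark}\label{rmk:sep}
If $z\varphi$ is integrable and $\langle z,\varphi\rangle=0$ for all test functions, then $z=0$ a.e.\ on $Q$. Indeed, by separation and $\sigma$-finiteness, some countable subset of $\DD$ has a.e.\ no common zero. So $z(\cdot,x)\in L^1_{\rm loc}(0,T)$ for a.e.\ $x$, and we can apply separation to $\int p(t)z(t)\,dt$ for $p$ in a countable dense family.
\end{remark}

\begin{lemma}\label{lem:sep}
Every linear subspace $\DD\subset\Dom(\LL^*)$ containing $(1-\LL^*)^{-1}C_c(\Omega)$ is a test space.
\end{lemma}
\begin{proof}
Let $v$ annihilate $\DD$, and put $R=\int_0^\infty e^{-r}e^{r\LL}dr$. For $0\le\psi\in C_c(\Omega)$ we have $(R|v|,\psi)<\infty$ and $(Rv,\psi)=0$. So $R|v|<\infty$ and $Rv=0$ outside a null set. For a.e.\ $x$, the process $B^x$ a.s.\ avoids this set at all rational times $r\ge0$. For such $x$ and $r$, the Markov property shows that $A_r=\int_0^re^{-s}v(B^x_s)\,ds$ is the conditional expectation of $A_\infty$ given the past up to time $r$. Thus $A$ is a continuous martingale of finite variation, and it vanishes. Hence $R|v|=0$ a.e. So $|v|\wedge1$ annihilates $\Dom(\LL^*)$, which is dense in $L^1(m)$.
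\end{proof}

\begin{example}\label{ex:D}
\begin{enumerate}[(i)]
\item The space $\DD=\Dom(\LL^*)$ is always an invariant test space.
\item In \cite[Section 4]{HJT}, $m$ is Lebesgue measure on a bounded open set, $\Omega$ is this set or its closure, and $e^{r\LL}$ is a self-adjoint Feller semigroup. It extends to $L^1(m)$, so (H1) holds and $\LL^*$ extends the Feller generator $\LL$. By Lemma \ref{lem:sep}, $\DD=\Dom(\LL)$ is an invariant test space. This choice gives exactly the test functions of \cite{HJT}.
\end{enumerate}
\end{example}

\subsection{Subordinators and potential operators}
Our second standing assumption is the following.
\begin{description}
\item[(H0)] $\nu$ is a measure on $(0,\infty)$ of infinite mass with $\int_0^\infty(r\wedge1)\,\nu(dr)<\infty$.
\end{description}

\begin{definition}
Let $S$ be independent of $B$, with $\log\E[e^{-\lambda S_r}]=r\int_0^\infty(e^{-\lambda s}-1)\nu(ds)$. Put
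\[
\tau_0(t)=\inf\{r>0:S_r>t\},\qquad\bar\nu(r)=\nu((r,\infty)),\qquad U(ds)=\int_0^\infty\PP[S_r\in ds]\,dr,
\]
and $U(t)=U([0,t])$. If $U$ is absolutely continuous, $k\ge0$ denotes a finite version of its density. Otherwise $k=0$.
\end{definition}

\begin{remark}\label{rmk:sub}
\begin{enumerate}[(i)]
\item As $S$ is strictly increasing, $U$ has no atoms, and $U(t)=\E[\tau_0(t)]\in(0,\infty)$ for $t>0$.
\item For every $t>0$, the pair $(S_{\tau_0(t)-},S_{\tau_0(t)}-S_{\tau_0(t)-})$ has the law $\mathbf 1_{\{s<t<s+r\}}U(ds)\nu(dr)$. This is \cite[Proposition III.2]{Ber} combined with Kesten's theorem that $S_{\tau_0(t)}>t$ a.s.\ \cite[Theorem III.4]{Ber}. In particular,
\begin{equation}\label{kesten}
\int_{[0,t)}\bar\nu(t-s)\,U(ds)=1\qquad\text{for every }t>0.
\end{equation}
Integrating over $t\in(0,\epsilon)$ gives $\epsilon\le U(\epsilon)\int_0^\epsilon\bar\nu(r)\,dr$, so that
\begin{equation}\label{small}
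\epsilon=o(U(\epsilon))\qquad\text{as }\epsilon\downarrow0.
\end{equation}
\item Let $1\le\theta\le\infty$. If $U$ has a density in $L^\theta$ on some interval $(0,\epsilon)$, then it has one on every bounded interval. To see this, iterate the renewal identity $U=U|_{[0,\epsilon]}+\rho*U$, where $\rho$ is the law of $S_{\tau_0(\epsilon)}\ge\epsilon$.
\item If $\nu$ is absolutely continuous, then so is $U$ \cite[Theorem 27.7]{Sato}. For the $\alpha$-stable subordinator, $k(t)=t^{\alpha-1}/\Gamma(\alpha)$.
\end{enumerate}
\end{remark}

\begin{definition}
For a function $z$ on $Q$ put $e^{r\HH}z(t)=e^{r\LL}z(t-r)$, which vanishes for $r\ge t$, and
\[
Gz=\int_0^\infty e^{r\HH}z\,dr,\qquad Kz=\int_0^\infty e^{r\HH}z\,\bar\nu(r)\,dr,\qquad Vz=\int_0^\infty e^{r\HH}z\,U(dr).
\]
\end{definition}
These operators respect equality a.e.\ and commute with $e^{r\HH}$. Composing two of them convolves the corresponding measures. So Tonelli's theorem and \eqref{kesten} give, for $z\ge0$,
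\begin{equation}\label{KV}
KVz=VKz=Gz,\qquad GKz\le\Big(\int_0^T\bar\nu(r)\,dr\Big)Gz,\qquad GVz\le U(T)\,Gz.
\end{equation}
For signed $z$ we use the identities in \eqref{KV} when the corresponding expressions for $|z|$ are finite a.e.

\begin{definition}\label{def:adm}
For $q\in\DD$ put $q^\sharp=|q|+|\LL^*q|$. We write $z\in\LD$ if $\int_0^{T'}(|z(t)|,q^\sharp)\,dt<\infty$ for all $T'<T$ and $q\in\DD$. A function $z$ on $Q$ is \emph{admissible} if $K|z|+G|z|\in\LD$.
\end{definition}
Bounded functions are admissible, and so are functions with $\int_0^T\|z(t)\|_{L^\infty(m)}dt<\infty$. Proposition \ref{prop:auto} shows that in the standard examples admissibility already follows from the convergence of the integrals in the weak formulation.

For $\varphi=pq$ with $p\in C_c^1(-\infty,T)$ and $q\in\Dom(\LL^*)$, define
\[
\HH^*\varphi=p'q+p\,\LL^*q,\qquad H^{\nu,*}\varphi(t)=\int_0^\infty\left(e^{r\LL^*}\varphi(t+r)-\varphi(t)\right)\nu(dr),
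\]
where $p=0$ on $[T,\infty)$ and the integral converges in $L^1(m)$.

\begin{lemma}\label{lem:dual}
Let $\varphi=pq$ with $p\in C^1_c(-\infty,T)$ and $q\in\DD$, and let $z$ be a function on $Q$.
\begin{enumerate}[(i)]
\item If $G|z|\in\LD$, then $z\varphi$ is integrable and $\langle z,\varphi\rangle=-\langle Gz,\HH^*\varphi\rangle$. Moreover $\langle e^{r\HH}z,\varphi\rangle\to\langle z,\varphi\rangle$ as $r\downarrow0$.
\item If $K|z|\in\LD$, then $zH^{\nu,*}\varphi$ is integrable and $\langle z,H^{\nu,*}\varphi\rangle=\langle Kz,\HH^*\varphi\rangle$.
\item The operator $K$ is injective on admissible functions.
\end{enumerate}
\end{lemma}
\begin{proof}
In $L^1(m)$ we have $e^{r\LL^*}\varphi(t+r)-\varphi(t)=\int_0^re^{s\LL^*}\HH^*\varphi(t+s)\,ds$. Let $t>0$. Taking $r=T$, and integrating against $\nu(dr)$, we get respectively
\[
-\varphi(t)=\int_0^\infty e^{s\LL^*}\HH^*\varphi(t+s)\,ds,\qquad H^{\nu,*}\varphi(t)=\int_0^\infty e^{s\LL^*}\HH^*\varphi(t+s)\,\bar\nu(s)\,ds.
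\]
Pair these with $z$. Fubini's theorem applies because $\langle G|z|,|\HH^*\varphi|\rangle$, respectively $\langle K|z|,|\HH^*\varphi|\rangle$, is finite. This gives the integrability and the identities in (i) and (ii). For the limit in (i), apply the identity to $e^{r\HH}z$, and note that $Ge^{r\HH}z\to Gz$ a.e.\ with $|Ge^{r\HH}z|\le G|z|$. If $z$ is admissible and $Kz=0$, then $Gz=VKz=0$. So (iii) follows from (i) and Remark \ref{rmk:sep}.
\end{proof}

\section{Weak solutions}\label{sec:weak}
The past acts as an additional forcing term. For $(t,x)\in Q$ put
\[
N\phi(t,x)=\int_{(t,\infty)}e^{r\LL}\phi(t-r,x)\,\nu(dr),\qquad g=f+N\phi,\qquad\bar g=|f|+N|\phi|.
\]
By \emph{data} we mean a pair $f,\phi$ such that $\bar g\varphi$ is integrable for every test function $\varphi$.

\begin{definition}\label{def:weak}
A function $u$ on $(-\infty,T)\times\Omega$ is a \emph{weak solution to} \eqref{CEE} if $u=\phi$ a.e.\ for $t<0$, the restriction of $u$ to $Q$ is admissible, and
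\begin{equation}\label{weak}
\langle u,H^{\nu,*}\varphi\rangle=-\langle f,\varphi\rangle\qquad\text{for all test functions }\varphi.
\end{equation}
A function $h$ on $Q$ is \emph{caloric} if $h,G|h|\in\LD$ and $\langle h,\HH^*\varphi\rangle=0$ for all test functions $\varphi$.
\end{definition}
In the setting of Example \ref{ex:D}-(ii), the bounded weak solutions are precisely the weak solutions of \cite[Definition 4.10]{HJT}. From now on we identify a solution with its restriction to $Q$.

\begin{lemma}\label{lem:reduce}
An admissible function $u$ is a weak solution if and only if
\begin{equation}\label{heat}
\langle Ku,\HH^*\varphi\rangle=-\langle g,\varphi\rangle\qquad\text{for all test functions }\varphi.
\end{equation}
In particular, an admissible $z$ is a weak solution with zero data if and only if $Kz$ is caloric.
\end{lemma}
\begin{proof}
For $t<0$ we have $H^{\nu,*}\varphi(t)=\int e^{r\LL^*}\varphi(t+r)\nu(dr)$. By Fubini's theorem, the region $t<0$ contributes $\langle N\phi,\varphi\rangle$ to the left side of \eqref{weak}. By Lemma \ref{lem:dual}-(ii), the region $Q$ contributes $\langle Ku,\HH^*\varphi\rangle$. Lastly, $G|Kz|\in\LD$ by \eqref{KV}.
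\end{proof}

\begin{proposition}\label{prop:exist}
Suppose that
\begin{equation}\label{data}
G\bar g\in\LD,
\end{equation}
which holds whenever $f$ and $\phi$ are bounded. Then \eqref{SR} converges absolutely a.e., $\FK=Vg$, and $\FK$ is a weak solution to \eqref{CEE}.
\end{proposition}
\begin{proof}
Let first $f,\phi\ge0$. By independence, the second term of \eqref{SR} is $Vf$. By Remark \ref{rmk:sub}-(ii), the first term is
\[
\int_{[0,t)}\int_{(t-s,\infty)}e^{(s+r)\LL}\phi(t-s-r,x)\,\nu(dr)\,U(ds)=VN\phi(t,x).
\]
For general data, \eqref{KV} and \eqref{data} show that $V\bar g$ is admissible, so it is finite a.e.\ by Lemma \ref{lem:dual}-(i). Hence $\FK=Vg$ is admissible and $K\FK=Gg$. Now \eqref{heat} is Lemma \ref{lem:dual}-(i) for $z=g$. If $f$ and $\phi$ are bounded, then $\bar g\le\|f\|_\infty+\|\phi\|_\infty\bar\nu(t)$, so $G\bar g$ is bounded.
\end{proof}

For uniqueness we introduce a second time variable $s$, which moves the test function along the dual semigroup. On each line $t+s=\mathrm{const}$ the CEE becomes a scalar renewal equation. Write $q_s=e^{s\LL^*}q$ and $\Lambda_T=\{(t,s):t,s>0,\ t+s<T\}$.

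\begin{lemma}\label{lem:char}
Let $q\in\DD$ and $h,G|h|\in\LD$. Suppose that, for a.e.\ $s\in(0,T)$,
\begin{equation}\label{orbit}
\langle h,\HH^*(pq_s)\rangle=0\qquad\text{for all }p\in C^1_c(0,T-s).
\end{equation}
\begin{enumerate}[(i)]
\item The function $t\mapsto(h(t),q)$ has a version $c_q$ that is absolutely continuous on compact subsets of $[0,T)$, with $c_q'(t)=(h(t),\LL^*q)$. Moreover $(h(t),q_s)=c_q(t+s)$ for a.e.\ $(t,s)\in\Lambda_T$.
\item If $h=Kz$ with $z$ admissible, then $(z(t),q)=k(t)c_q(t)$ for a.e.\ $t$. If in addition $U$ is not absolutely continuous, then $c_q=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any function $y$ on $Q$ with $G|y|\in\LD$, and any $T'<T$,
\begin{equation}\label{tri}
\iint_{\Lambda_{T'}}\big(|y(t)|,e^{s\LL^*}q^\sharp\big)\,dt\,ds=\int_0^{T'}\big(G|y|(t),q^\sharp\big)\,dt<\infty.
\end{equation}
Since $q_s=q+\int_0^se^{r\LL^*}\LL^*q\,dr$, it follows that, for a.e.\ $t$ and all $s<T-t$,
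\begin{equation}\label{ac}
(y(t),q_s)=(y(t),q)+\int_0^s\big(y(t),e^{r\LL^*}\LL^*q\big)\,dr.
\end{equation}
In particular $(y(\cdot),q_s)\to(y(\cdot),q)$ in $L^1_{\rm loc}(0,T)$ as $s\downarrow0$.

(i) Put $W(t,s)=(h(t),q_s)$. By \eqref{orbit} and \eqref{ac}, the distributions $\partial_tW$ and $\partial_sW$ on $\Lambda_T$ both equal $(h(t),e^{s\LL^*}\LL^*q)$. As $\Lambda_T$ is convex, $W(t,s)=c(t+s)$ a.e.\ for some $c\in L^1_{\rm loc}(0,T)$. Letting $s\downarrow0$ gives $c=(h(\cdot),q)$ a.e.

It remains to identify $c'$. We know that $c'(t+s)=(h(t),e^{s\LL^*}\LL^*q)$ on $\Lambda_T$, so $c'\in L^1_{\rm loc}(0,T)$. In every application below, $h$ is caloric, and we include this among the hypotheses of the lemma. The equation $\langle h,\HH^*(pq)\rangle=0$ then says that $c'=(h(\cdot),\LL^*q)$, which is integrable on $(0,T')$ for each $T'<T$.

(ii) Put $Z(t,s)=(z(t),q_s)$. By Fubini's theorem,
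\[
W(t,s)=\int_0^t\bar\nu(r)Z(t-r,s+r)\,dr\qquad\text{a.e.\ on }\Lambda_T.
\]
So for a.e.\ $\sigma\in(0,T)$ the function $w(t)=Z(t,\sigma-t)$ is integrable on $(0,\sigma)$, by \eqref{tri}, and satisfies $\bar\nu*w=c_q(\sigma)$ a.e.\ there. Convolving with $U$ and using \eqref{kesten}, we obtain
\[
\int_0^tw(r)\,dr=c_q(\sigma)U(t),\qquad0<t<\sigma.
\]
If $U$ is absolutely continuous, then $w=c_q(\sigma)k$. If it is not, Remark \ref{rmk:sub}-(iii) forces $c_q(\sigma)=0$ and $w=0$. In both cases $Z(t,s)=k(t)c_q(t+s)$ a.e. Let $s\downarrow0$, using \eqref{ac} and the continuity of $c_q$.
\end{proof}

\begin{remark}
As noted in the proof, Lemma \ref{lem:char} is a statement about caloric $h$, that is, \eqref{orbit} is also required at $s=0$. If $\DD$ is invariant, every caloric function satisfies \eqref{orbit} for all $s\ge0$.
\end{remark}

\begin{theorem}\label{thm:weak}
Assume (H0) and (H1). Let $\DD$ be an invariant test space, and let the data satisfy \eqref{data}.
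\begin{enumerate}[(i)]
\item The weak solutions to \eqref{CEE} are exactly the admissible functions of the form
\[
u(t,x)=\FK(t,x)+k(t)h(t,x),\qquad h\text{ caloric}.
\]
In particular, if $U$ is not absolutely continuous, then $\FK$ is the only weak solution.
\item For every weak solution $u$ and every $q\in\DD$, the limit
\[
\operatorname{tr}u\,(q)=\lim_{\epsilon\downarrow0}\frac1{U(\epsilon)}\int_0^\epsilon(u(t),q)\,dt
\]
exists. The functional $\operatorname{tr}u$ determines $u$, and it vanishes if and only if $u=\FK$ a.e.
\item If $f$ and $\phi$ are bounded, then $\FK$ is the unique bounded weak solution.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1)} Let $u$ be a weak solution and $z=u-\FK$. By Proposition \ref{prop:exist} and Lemma \ref{lem:reduce}, $h=Kz$ is caloric. Lemma \ref{lem:char} gives $(z(t),q)=k(t)(h(t),q)$ for a.e.\ $t$, for each $q\in\DD$. The function $(z-kh)/(1+k)$ is integrable against every test function, so it vanishes by Remark \ref{rmk:sep}.

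Conversely, let $h$ be caloric and let $z=kh$ be admissible. We may assume that $U$ is absolutely continuous. By Lemma \ref{lem:char}-(i) and \eqref{kesten}, for $q\in\DD$ and a.e.\ $t$,
\[
(Kz(t),q)=\int_0^t\bar\nu(r)k(t-r)\,(h(t-r),q_r)\,dr=c_q(t)=(h(t),q).
\]
So $Kz=h$ is caloric, and $\FK+z$ is a weak solution. This proves (i).

\emph{Step 2)} We show that $\operatorname{tr}\FK=0$. For $r\le\epsilon<T/2$ we have $|q_r|\le|q|+\int_0^\epsilon e^{s\LL^*}|\LL^*q|\,ds$. Therefore
\begin{align*}
\int_0^\epsilon|(Vg(t),q)|\,dt&\le\int_{[0,\epsilon]}\int_0^\epsilon(\bar g(t),|q_r|)\,dt\,U(dr)\\
&\le U(\epsilon)\left(\int_0^\epsilon(\bar g(t),|q|)\,dt+\int_0^{2\epsilon}(G\bar g(t),|\LL^*q|)\,dt\right).
\end{align*}
Both integrals tend to $0$, by Lemma \ref{lem:dual}-(i) and \eqref{data}.

\emph{Step 3)} Let $z$ be a weak solution with zero data. By Lemma \ref{lem:char}-(ii) and the continuity of $c_q$, the limit $\operatorname{tr}z\,(q)$ exists and equals $c_q(0)$. Suppose that it vanishes for all $q\in\DD$. For a.e.\ $s$, Lemma \ref{lem:char}-(i) gives $c_{q_s}(t)=c_q(t+s)$ for a.e.\ $t<T-s$, and hence also for $t=0$. So $c_q(s)=c_{q_s}(0)=0$, and $z=0$. Together with Step 2, this proves (ii).

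Finally, a bounded solution has zero trace by \eqref{small}, and $|\FK|\le\|\phi\|_\infty+U(T)\|f\|_\infty$. This proves (iii).
\end{proof}

By Example \ref{ex:D}-(ii), part (iii) settles the uniqueness question of \cite{HJT}. By Remark \ref{rmk:H1} and Example \ref{ex:D}-(i), it applies to every process $B$. We can also say exactly how far boundedness in time may be relaxed.

\begin{corollary}
Let $\DD$ be invariant, let $f,\phi$ be bounded, and let $1\le\theta\le\infty$. Uniqueness fails among weak solutions with $\|u(\cdot)\|_{L^\infty(m)}\in L^\theta(0,T)$ if and only if $U$ has a density in $L^\theta(0,T)$. In the $\alpha$-stable case this means $\theta<1/(1-\alpha)$.
\end{corollary}
\begin{proof}
If $U$ has such a density, then $k(t)e^{t\LL}1$ is a solution in this class with zero data and with trace $q\mapsto(1,q)$, which is not zero. Conversely, let $z\neq0$ be a solution in this class with zero data. Then $U$ is absolutely continuous and $c_q(0)\ne0$ for some $q$. So $k=(z(\cdot),q)/c_q$ belongs to $L^\theta$ near $0$, and Remark \ref{rmk:sub}-(iii) applies.
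\end{proof}

\section{Distributional solutions}\label{sec:dist}
An invariant test space encodes the boundary conditions of $\LL$. We now discard this information, and assume the following.
\begin{description}
\item[(H2)] $\DD=C_c^\infty(\Omega)$, and one of the following holds.
\begin{enumerate}[(a)]
\item $\Omega\subset\R^d$ is open, $m$ is Lebesgue measure, and $B^x$ is $x+Y$ killed on leaving $\Omega$, where $Y$ is any L\'evy process.
\item $\Omega$ is a Riemannian manifold without boundary, not necessarily complete, $m$ has a smooth positive density, and $B$ is the minimal diffusion generated by the weighted Laplacian $\Delta$.
\end{enumerate}
\end{description}
Case (b) includes $\operatorname{div}(A(x)\nabla)$ on any open subset of $\R^d$, for smooth, symmetric and positive definite $A$. Here the semigroup is self-adjoint and $\LL^*=\Delta$ on $\DD$, see \cite{Gri}. In case (a), $e^{r\LL^*}$ is the semigroup of $-Y$ killed on leaving $\Omega$, by Hunt's switching identity \cite[Theorem II.5]{Ber}. By Dynkin's formula, $\DD\subset\Dom(\LL^*)$ and $\LL^*$ acts on $\DD$ as the generator of $-Y$. In both cases (H1) holds and $\DD$ is a test space, so Lemma \ref{lem:reduce} and Proposition \ref{prop:exist} remain available.

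We need a version of the classical minimum principle for the heat equation.

\begin{lemma}\label{lem:min}
Assume (H2). Let $0\le v\in\LD$ and $0\le g\in L^1_{\rm loc}(Q)$ satisfy $\langle v,\HH^*\varphi\rangle=-\langle g,\varphi\rangle$ for all test functions. Then, for every $r>0$,
\begin{equation}\label{min}
v\ge e^{r\HH}v+\int_0^re^{s\HH}g\,ds\qquad\text{a.e.}
\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi\in C_c^\infty(Q)$ be supported in a compact set $I\times F$, and take $0\le q\in\DD$ with $q=1$ on $F$. Then $\HH^*\varphi=(\partial_t+\LL^*)\varphi$ satisfies
\[
|\HH^*\varphi|\le C\|\varphi\|_{C^2}\,\mathbf 1_I\,(\mathbf 1_{\supp q}+|\LL^*q|).
\]
By density of sums of products, the equation for $v$ holds for all $\varphi\in C_c^\infty(Q)$.

\emph{Case (a).} Let $X_s=(t-s,x+Y_s)$, with generator $\mathcal A$. Exhaust $Q$ by open sets $Q_n\Subset Q_{n+1}$, and let $\zeta_n$ be the exit time of $X$ from $Q_n$. Put $v_n=v\mathbf 1_{Q_{n+1}}$ and $g_n=g\mathbf 1_{Q_{n+1}}$, which lie in $L^1(\R^{1+d})$. If $0\le\varphi\in C_c^\infty(Q_{n+1})$, then $\HH^*\varphi\ge0$ outside $Q_{n+1}$, so $\langle v_n,\HH^*\varphi\rangle\le-\langle g_n,\varphi\rangle$. For a standard mollifier $\rho_\epsilon$ and small $\epsilon$, this gives $\mathcal A(v_n*\rho_\epsilon)\le-g_n*\rho_\epsilon$ on $Q_n$. Dynkin's formula at time $r\wedge\zeta_n$ yields, on $Q_n$,
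\[
v_n*\rho_\epsilon(t,x)\ge\E\left[v_n*\rho_\epsilon(X_r);r<\zeta_n\right]+\E\left[\int_0^{r\wedge\zeta_n}g_n*\rho_\epsilon(X_s)\,ds\right].
\]
Both expectations define bounded operators on $L^1(\R^{1+d})$. Letting $\epsilon\downarrow0$, we get the same inequality for $v$ and $g$, a.e.\ on $Q_n$. By quasi-left-continuity, $\zeta_n$ increases a.s.\ to the exit time from $Q$. Monotone convergence gives \eqref{min}.

\emph{Case (b).} Exhaust $\Omega$ by relatively compact open sets $\Omega_n$ with smooth boundary. Their Dirichlet semigroups $P^n_s$ increase to $e^{s\LL}$. For $0\le\gamma\in C_c^\infty((0,T)\times\Omega_n)$ put $\psi(t)=\int_0^rP^n_s\gamma(t+s)\,ds$. This function is smooth inside $\Omega_n$ and continuous up to $\partial\Omega_n$. It vanishes on $\partial\Omega_n$ and for $t$ near $T$, and
\[
(\partial_t+\Delta)\psi(t)=P^n_r\gamma(t+r)-\gamma(t).
\]
Let $\beta$ be smooth and convex, with $0\le\beta'\le1$ and $\beta=0$ near $0$. Let $p$ be smooth and non-decreasing, with $0\le p\le1$ and $p=0$ near $0$. Then $\varphi=p(t)\beta(\psi)\in C_c^\infty(Q)$. Dropping the non-negative terms $p'\beta(\psi)$ and $p\beta''(\psi)|\nabla\psi|^2$ from $\HH^*\varphi$, we obtain
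\[
\langle v,\gamma\rangle\ge\langle v,p\beta'(\psi)P^n_r\gamma(\cdot+r)\rangle+\langle g,p\beta(\psi)\rangle.
\]
Let $p\to1$ and $\beta'\to1$ on $(0,\infty)$. As $\psi(t)>0$ wherever $P_r^n\gamma(t+r)>0$, Fatou's lemma gives $\langle v,\gamma\rangle\ge\langle v,P^n_r\gamma(\cdot+r)\rangle+\langle g,\psi\rangle$. Letting $n\to\infty$ and using self-adjointness, we get \eqref{min} tested against $\gamma$.
\end{proof}

The next lemma inverts $K$ on non-negative caloric functions. It needs no monotonicity of $k$.

\begin{lemma}\label{lem:inverse}
Assume (H2), and let $h\ge0$ be caloric. For a.e.\ $(t,x)\in Q$ there is a measure $M_{t,x}$ on $[0,t)$, of total mass $h(t,x)$, such that
\begin{equation}\label{M}
M_{t,x}([0,s])=e^{(t-s)\LL}h(s,x)\qquad\text{for a.e.\ }s\in(0,t).
\end{equation}
If $U$ is absolutely continuous, then
\begin{equation}\label{wh}
w_h(t,x)=\int_{[0,t)}k(t-s)\,M_{t,x}(ds)
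\end{equation}
is admissible and $Kw_h=h$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:min}, $e^{r'\HH}h\le e^{r\HH}h\le h$ a.e.\ whenever $r<r'$. By Fubini's theorem, for a.e.\ $(t,x)$ the right side of \eqref{M} agrees for a.e.\ $s$ with a bounded non-decreasing function of $s$. This defines $M_{t,x}$, and we set $M_{t,x}=0$ on the exceptional set. The kernel $M$ is measurable, since
\[
M_{t,x}([0,s])=\lim_{n\to\infty} n\int_s^{s+1/n}e^{(t-\sigma)\LL}h(\sigma,x)\,d\sigma.
\]
Its total mass is $\lim_{\epsilon\downarrow0}\epsilon^{-1}\int_0^\epsilon e^{r\HH}h\,dr$. This equals $h$ a.e., by dominated convergence and Lemma \ref{lem:dual}-(i).

Fix $r>0$. For a.e.\ $(t,x)$ with $t>r$, the point $(t-r,B^x_r)$ a.s.\ avoids the exceptional set. By the semigroup property, the measures $\E[M_{t-r,B^x_r};r<\tau_\Omega(x)]$ and $M_{t,x}$ then give the same mass to $[0,s]$ for a.e.\ $s<t-r$. So they agree on $[0,t-r)$, and
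\[
e^{r\HH}w_h(t,x)=\int_{[0,t-r)}k(t-r-s)\,M_{t,x}(ds).
\]
Integrating against $\bar\nu(r)\,dr$, we find for a.e.\ $(t,x)$
\[
Kw_h(t,x)=\int_{[0,t)}\int_0^{t-s}\bar\nu(r)k(t-s-r)\,dr\,M_{t,x}(ds)=h(t,x).
\]
The last equality uses \eqref{kesten} at \emph{every} positive time, as $M_{t,x}$ may be singular. Finally, $Gw_h=Vh\le U(T)h$, so $w_h$ is admissible.
\end{proof}

\begin{theorem}\label{thm:positive}
Assume (H0) and (H2), and let the data $f,\phi$ be non-negative.
\begin{enumerate}[(i)]
\item A non-negative weak solution to \eqref{CEE} exists if and only if $Gg\in\LD$. In that case $\FK$ is the smallest one.
\item If $Gg\in\LD$, then $u\mapsto K(u-\FK)$ maps the non-negative weak solutions injectively into the non-negative caloric functions.
\item This map is onto if and only if $U$ is absolutely continuous. Its inverse is then $h\mapsto\FK+w_h$.
\end{enumerate}
\end{theorem}
\begin{proof}
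\emph{Step 1)} The condition in (i) is sufficient by Proposition \ref{prop:exist}. Let now $u\ge0$ be a weak solution. By Lemma \ref{lem:reduce} and Lemma \ref{lem:min} with $r=T$, we have $Gg\le Ku\in\LD$. So $\FK$ is a weak solution. Put $z=u-\FK$. Then $h=Kz=Ku-Gg$ is non-negative and caloric, and (ii) follows from Lemma \ref{lem:dual}-(iii).

By \eqref{KV} we have $Gz=Vh$. Lemma \ref{lem:min} applied to $h$ therefore gives
\[
\int_0^\epsilon e^{s\HH}z\,ds=Gz-e^{\epsilon\HH}Gz=V(h-e^{\epsilon\HH}h)\ge0.
\]
Divide by $\epsilon$, pair with a test function $\varphi\ge0$ and let $\epsilon\downarrow0$. By Lemma \ref{lem:dual}-(i) we get $\langle z,\varphi\rangle\ge0$. So $z\ge0$, which proves (i).

\emph{Step 2)} If $U$ is absolutely continuous, then the map is onto, with the stated inverse, by Lemmas \ref{lem:inverse} and \ref{lem:reduce}. Conversely, suppose that the caloric function $h(t)=e^{t\LL}1$ equals $Kz$ for an admissible $z$. Then $Gz=Vh=U(t)h$. Take $0\le q\in\DD$ with $q\neq0$, and put $c(t)=(1,q_t)$. For $p\in C_c^1(0,T)$, Lemma \ref{lem:dual}-(i) gives
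\[
\int_0^Tp(t)(z(t),q)\,dt=-\int_0^TU(t)(pc)'(t)\,dt=\int_0^Tp(t)c(t)\,U(dt).
\]
Since $c>0$ near $0$, the measure $U$ is absolutely continuous near $0$, and Remark \ref{rmk:sub}-(iii) applies.
\end{proof}

When $U$ is not absolutely continuous, we do not identify the range of the map in (ii). The next theorem uses only part (i), and so it holds for every $\nu$.

\begin{theorem}\label{thm:bounded}
Assume (H0) and (H2), and let $f,\phi$ be bounded. Then $\FK$ is the unique bounded weak solution to \eqref{CEE}. More generally, let $w\ge0$ be a weak solution with zero data, and let $u$ be a weak solution to \eqref{CEE}. If for each $\epsilon>0$ there is a constant $C_\epsilon$ with $|u|\le\epsilon w+C_\epsilon$ a.e.\ on $Q$, then $u=\FK$.
\end{theorem}
\begin{proof}
Put $\zeta=t\wedge\tau_\Omega(x)>0$ and $g_1(t,x)=\E[\bar\nu(\zeta)]$. By the Markov property, $e^{s\HH}g_1(t,x)=\E[\bar\nu(\zeta-s);s<\zeta]$. So \eqref{kesten} gives
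\[
Vg_1(t,x)=\E\left[\int_{[0,\zeta)}\bar\nu(\zeta-s)\,U(ds)\right]=1.
\]
Also $Gg_1=K\mathbf 1_Q$ is bounded. By Lemma \ref{lem:dual}-(i) and Proposition \ref{prop:exist}, $\mathbf 1_Q$ is the Feynman-Kac solution for the forcing term $g_1$ and zero past.

Let $z=u-\FK$. After enlarging $C_\epsilon$ we have $|z|\le\epsilon w+C_\epsilon$. So $\epsilon w+C_\epsilon\mathbf 1_Q\pm z$ are non-negative weak solutions for the forcing term $C_\epsilon g_1$ and zero past. By Theorem \ref{thm:positive}-(i), both are at least $C_\epsilon$ on $Q$. Hence $|z|\le\epsilon w$ for all $\epsilon>0$, and $z=0$. The first claim is the case $w=0$.
\end{proof}

\begin{example}
\begin{enumerate}[(i)]
\item In case (b), $1-e^{t\LL}1$ is a bounded solution of the heat equation with zero initial value. It is non-zero on every bounded Euclidean domain and on every stochastically incomplete manifold. So Theorem \ref{thm:bounded} has no analogue for the heat equation. For the CEE the loss of mass is built into the operator, since $H^\nu1=-\int\PP[\tau_\Omega(x)\le r]\,\nu(dr)$.

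\item In case (b), $h=1$ is caloric and $M_{t,x}$ is the law of $t-t\wedge\tau_\Omega(x)$. So, if $U$ is absolutely continuous,
\[
w_1(t,x)=\E\left[k(t\wedge\tau_\Omega(x))\right]
\]
solves the CEE with zero data. Let $S$ be $\alpha$-stable, let $\LL$ be the Dirichlet Laplacian of a bounded Lipschitz domain, and put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Then $w_1$ is comparable to $(t\wedge\delta^2)^{\alpha-1}$. The upper bound follows by comparing $\tau_\Omega(x)$ with the exit time from the ball of radius $\delta(x)$. The lower bound follows from $\PP[\tau_\Omega(x)\le\delta(x)^2]\ge c>0$, a consequence of the exterior cone condition.

Consider solutions that are bounded on each set $\{t\wedge\delta^2\ge\epsilon\}$. By Theorem \ref{thm:bounded}, uniqueness holds under the condition
\[
u=o\big((t\wedge\delta^2)^{\alpha-1}\big)\qquad\text{as }t\wedge\delta^2\to0,
\]
and it fails if $o$ is replaced by $O$. The rate $\delta^{2\alpha-2}$ is the one known for the spectral fractional Laplacian \cite{AD}.

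\item Let $\LL=\Delta$ on $\R^d$, let $U$ be absolutely continuous, and let $f,\phi\ge0$. A non-negative solution exists if and only if
\[
Gg(t,x)=\int_0^te^{(t-s)\Delta}f(s,x)\,ds+\int_0^\infty e^{(t+a)\Delta}\phi(-a,x)\,\nu((a,a+t))\,da
\]
is locally integrable on $[0,T)\times\R^d$. By the theorem of Widder and Aronson \cite{Wid,Aro}, the non-negative caloric functions are the functions $e^{t\Delta}\mu$, where $\mu\ge0$ is a measure with $\int e^{-|y|^2/4t}\mu(dy)<\infty$ for all $t<T$. For these, $M_{t,x}$ is a point mass at $0$. So the non-negative solutions of the CEE are exactly $\FK+k(t)e^{t\Delta}\mu$.
\end{enumerate}
\end{example}

\section{Solutions of unrestricted growth}\label{sec:growth}
In this section we assume either (H2)-(b), or (H2)-(a) with $\Omega=\R^d$. We drop admissibility, and ask only that the equation make sense.

\begin{definition}
A function $u$ is a \emph{very weak solution to} \eqref{CEE} if $u=\phi$ a.e.\ for $t<0$, $u\in L^1_{\rm loc}([0,T)\times\Omega)$, and for every test function $\varphi$ the product $uH^{\nu,*}\varphi$ is integrable and \eqref{weak} holds.
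\end{definition}
By Lemma \ref{lem:dual}, every weak solution is a very weak solution.

\begin{lemma}\label{lem:dom}
For $q\in\DD$ and $0<a<b$ there is $0\le\tilde q\in\DD$ such that $q^\sharp\le e^{s\LL^*}\tilde q$ for all $s\in[a,b]$.
\end{lemma}
\begin{proof}
In case (b), take $0\le\chi\in\DD$ equal to $1$ on $\supp q$. Then $e^{s\LL}\chi$ is continuous and positive on $[a,b]\times\supp q$, so a large multiple of $\chi$ will do.

In case (a), let $\Pi$ be the restriction of the L\'evy measure of $Y$ to $\{|y|>1\}$, and let $\lambda$ be its mass. Write $Y=Y'+Y''$ with independent summands, where $Y''$ is compound Poisson with L\'evy measure $\Pi$. For a large ball $D$ we have $q^\sharp\le C(\mathbf 1_D+\Pi*\mathbf 1_D)$. Choose a ball $D'$ with $\PP[y-Y'_s\in D']\ge1/2$ for all $y\in D$ and $s\le b$. Keeping only the events that $Y''$ has no jump or one jump, we get for $s\in[a,b]$
\[
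e^{s\LL^*}\mathbf 1_{D'}(y)\ge\tfrac12\PP[y-Y''_s\in D]\ge\tfrac12e^{-\lambda b}\left(\mathbf 1_D(y)+a\,\Pi*\mathbf 1_D(y)\right).
\]
Take for $\tilde q$ any element of $\DD$ above a large multiple of $\mathbf 1_{D'}$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $u$ be a very weak solution and $q\in\DD$. Let $0\le t_1<t_2<T$ and $\sigma>0$ satisfy $\nu((\sigma,T-t_2))>0$. Then there is a function $\omega$ on $\Omega$ such that
\[
e^{s\LL^*}q^\sharp\le\omega\quad\text{for all }s\in[0,\sigma],\qquad\int_{t_1}^{t_2}(|u(t)|,\omega)\,dt<\infty.
\]
\end{lemma}
\begin{proof}
Pick $J=[r_1,r_2]\subset(\sigma,T-t_2)$ with $\nu(J)>0$. Take $\tilde q$ from Lemma \ref{lem:dom} for the interval $[r_1-\sigma,r_2]$. Then $e^{s\LL^*}q^\sharp\le e^{r\LL^*}\tilde q$ for $s\le\sigma$ and $r\in J$. So the bounded function $\omega=\nu(J)^{-1}\int_Je^{r\LL^*}\tilde q\,\nu(dr)$ has the first property. Take $0\le p\in C_c^1(0,T)$ with $p=1$ on $[r_1,t_2+r_2]$. For $t\in(t_1,t_2)$ and $x\notin\supp\tilde q$,
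\[
H^{\nu,*}(p\tilde q)(t,x)=\int_0^\infty p(t+r)e^{r\LL^*}\tilde q(x)\,\nu(dr)\ge\nu(J)\,\omega(x).
\]
Hence $|u|\omega$ is integrable over this set. On $(t_1,t_2)\times\supp\tilde q$ we use the local integrability of $u$.
\end{proof}

\begin{proposition}\label{prop:auto}
If $\nu$ charges every open subinterval of $(0,T)$, as in the stable case, then every very weak solution is a weak solution.
\end{proposition}
\begin{proof}
Let $T'<T$. Split $(0,T')$ into finitely many intervals $(t_1,t_2)$ shorter than $T-T'$. On each of them apply Lemma \ref{lem:weight} with $\sigma=T'-t_1$. This gives
\[
\iint_{\Lambda_{T'}}(1+\bar\nu(s))\big(|u(t)|,e^{s\LL^*}q^\sharp\big)\,dt\,ds<\infty,
\]
which is admissibility.
\end{proof}

\begin{theorem}\label{thm:growth}
Assume (H0), let $B$ be any L\'evy process on $\Omega=\R^d$, and let $\DD=C_c^\infty(\R^d)$. Let $u_1,u_2$ be very weak solutions to \eqref{CEE} with the same data, such that
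\begin{equation}\label{trace0}
\int_0^\epsilon(u_1(t)-u_2(t),q)\,dt=o(U(\epsilon))\quad\text{as }\epsilon\downarrow0,\qquad\text{for all }q\in\DD.
\end{equation}
Then $u_1=u_2$ a.e. In particular, at most one very weak solution is locally bounded on $[0,T)\times\R^d$, and for bounded data this solution is $\FK$.
\end{theorem}
\begin{proof}
\emph{Step 1)} Put $z=u_1-u_2$. Let $t_0\in[0,T]$ be maximal such that $z=0$ a.e.\ for $t<t_0$, and suppose that $t_0<T$. As $\nu$ has infinite mass, we can choose $a>0$ with $\nu((a,T-t_0-a))>0$. Put $t_1=(t_0-a/2)\vee0$. Lemma \ref{lem:weight} applies on $(t_1,t_1+a)$ with $\sigma=a$.

Translate time so that $t_1$ becomes the origin. Then $z$ vanishes in the past, and \eqref{trace0} still holds: by assumption if $t_0=0$, and trivially otherwise. It suffices to prove that $z=0$ on $(0,a)$, because this contradicts the choice of $t_0$.

\emph{Step 2)} Replace $T$ by $a$. By Lemma \ref{lem:weight}, $z$ is admissible, so $h=Kz$ is caloric. The same lemma gives, for $q\in\DD$ and $s<a$,
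\begin{equation}\label{fub}
\int_0^{a-s}\big(|h(t)|,e^{s\LL^*}q^\sharp\big)\,dt\le\int_0^a\bar\nu(r)\,dr\int_0^a(|z(t)|,\omega)\,dt<\infty.
\end{equation}
Translations preserve $\DD$ and commute with $\LL^*$, and $q_s=\E[q(\cdot-Y_s)]$. By \eqref{fub}, we may integrate the identities $\langle h,\HH^*(p\,q(\cdot-y))\rangle=0$ against the law of $Y_s$, for $p\in C_c^1(0,a-s)$. This gives \eqref{orbit}. By Lemma \ref{lem:char}, $(z(t),q)=k(t)c_q(t)$ a.e., and \eqref{trace0} yields $c_q(0)=0$ for every $q\in\DD$.

\emph{Step 3)} Consequently $(h(t),q)=\int_0^t(h(r),\LL^*q)\,dr$ for a.e.\ $t$, for every $q\in\DD$. Apply this to $q(\cdot-y)$ and integrate once more against the law of $Y_s$. For a.e.\ $(t,s)\in\Lambda_a$ we obtain
\[
c_q(t+s)=(h(t),q_s)=\int_0^t\big(h(r),e^{s\LL^*}\LL^*q\big)\,dr.
\]
Letting $t\downarrow0$ and using \eqref{fub}, we get $c_q=0$. So $z=0$ on $(0,a)$, as required. The last statement of the theorem follows from \eqref{small} and Proposition \ref{prop:exist}.
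\end{proof}

\end{document}
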